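# Piecewise product distributions are shock models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai, Schenk and Scherer proved that a copula which is a product of functions of its ordered arguments comes from an exogenous shock model. Scherer and Sloot removed exchangeability. We remove the order structure altogether. A copula satisfies $C\,\partial_i\partial_jC=\partial_iC\,\partial_jC$ almost everywhere for all $i\ne j$ if and only if it comes from a Poisson shock model whose intensity has singular bivariate margins. This covers every copula that factorizes on each of countably many arbitrary Borel pieces. The result extends from products to Archimedean operations, and we determine which smooth generators are admissible. As an application, the order of monotonicity required of an Archimax generator, for a piecewise linear dependence function, is exactly a tropical rank.

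## 1. Previous results and what is new

Let $d\ge2$, $[d]=\{1,\dots,d\}$, and let $u_{(1)}\le\dots\le u_{(d)}$ be the ordered coordinates of $u$. Mai, Schenk and Scherer [1, Theorem 1.1] determined when
$$C(u)=\prod_{k=1}^d g_k(u_{(k)}),\qquad g_1=\mathrm{id},\quad g_k(1)=1, \tag{1}$$
is a copula. This happens precisely when the $g_k$ are positive on $(0,1]$ and the functions
$$H_m=\prod_{i=0}^{m-1}g_{d-m+1+i}^{(-1)^i\binom{m-1}{i}},\qquad m\in[d],$$
are continuous and nondecreasing. Then $C$ is the distribution function (d.f.) of $X_j=\max\{Z^E:j\in E\}$, with independent shocks $Z^E\sim H_{|E|}$.

The strongest extension I know is due to Scherer and Sloot [2]. They treat continuous survival functions whose factors may depend on the permutation that orders the arguments, and again obtain exactly the exogenous shock models. In both papers the pieces on which the function factorizes are the $d!$ order chambers.

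One can also replace the product by $\psi(\text{sum})$.

- McNeil and Nešlehová [3] proved that $\psi(x_1+\dots+x_d)$ is a survival function exactly when $\psi$ is $d$-monotone.
- For a stable tail dependence function $\ell$, $d$-monotonicity is sufficient, but in general not necessary, for $\psi\circ\ell$ to be a survival function [4]; see also [5].
- Bivariate Archimedean versions of (1) are studied in [6, 7]. A recent account of distortions of copulas is [8].

The following results are, to my knowledge, new.

1. **Theorem 1** replaces the order chambers by countably many arbitrary Borel sets, with no assumption on the factors. In fact a second-order equation holding almost everywhere suffices, and it is also necessary. The theorem holds for every regular generator and gives the shock intensity explicitly.
2. **Theorem 2** decides exactly which smooth generators can be combined with a given intensity of this kind.
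3. **Theorem 3 and Corollary 4** give finite shock representations and explicit criteria. The shock characterizations of [1] and [2] are the case of straight walls and $\psi(t)=e^{-t}$.
4. **Theorem 5** gives necessary and sufficient conditions on both $\psi$ and $\ell$ when $\ell$ is piecewise linear, with no smoothness assumption. The criterion of [3] is the case of the identity matrix.

The novelty lies mainly in the necessity statements. Sufficiency of $d$-monotonicity is a known principle [3, 4].

## 2. Results

### Notation

Vector inequalities and maxima are componentwise. "Null" and "a.e." refer to Lebesgue measure unless stated otherwise.

A *generator* is a decreasing homeomorphism $\psi:[0,\infty)\to(0,1]$, and $\varphi=\psi^{-1}$. It is *regular* if $\varphi\in C^1(0,1)$ and $\theta=-\varphi'$ is positive and locally absolutely continuous on $(0,1)$. This holds whenever $\psi'$ is negative and locally Lipschitz on $(0,\infty)$. A function $\psi(L)$ on $(0,1]^d$ is always extended by $0$ to $[0,1]^d$.

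Put $\nabla_sf(t)=f(t)-f(t+s)$. A continuous $f:[0,\infty)\to[0,1]$ with $f(\infty)=0$ is *$r$-monotone* if $\nabla_{s_1}\cdots\nabla_{s_r}f\ge0$ for all $s_k>0$. Equivalently, $(-1)^rf^{(r)}\ge0$ on $(0,\infty)$ in the sense of distributions. Letting $s_r\to\infty$ shows that $f$ is then $k$-monotone for all $k\le r$. This is the notion used in [3].

An *exponent measure* is a Borel measure $\mu$ on $[0,1]^d\setminus\{0\}$ such that each map $t\mapsto\mu(z_i>t)$ is finite and continuous on $(0,1]$ and tends to $\infty$ as $t\downarrow0$. Put
$$L_\mu(u)=\mu\{z:z\not\le u\},\qquad u\in(0,1]^d.$$
The maximum $Y$ of a Poisson process with intensity $\mu$ has d.f. $e^{-L_\mu}$. The points of the process are the *shocks*, and a shock $z$ hits those components $i$ with $z_i>0$.

We call $\mu$ *pairwise singular* if for all $i\ne j$ there is a Borel null set $M_{ij}\subset(0,1)^2$ such that $(z_i,z_j)\in M_{ij}$ for $\mu$-almost every $z$ with $z_i,z_j>0$. In [1], $M_{ij}$ is the diagonal.

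For $B\subseteq[d]$, let $\Delta_B$ denote the mixed increment over intervals $(a_k,b_k]$, $k\in B$, with the other coordinates fixed at values $y_k$. For nonempty $B$,
$$-\Delta_BL_\mu=\mu\{z:\ a_k<z_k\le b_k\ (k\in B),\ z_k\le y_k\ (k\notin B)\}. \tag{2}$$
In particular $L_\mu$ determines $\mu$.

### The main theorem

Let $C$ be a copula, $U\sim C$, and $\psi$ a regular generator. On $D=\{u\in(0,1)^d:C(u)>0\}$ put
$$L=\varphi\circ C,\qquad C_i(u)=P(U_k\le u_k\text{ for all }k\ne i\mid U_i=u_i),\qquad L_i=-\theta(C)\,C_i,$$
using regular conditional distributions. On every line parallel to the $i$th axis, $C_i$ and $L_i$ are the a.e. derivatives of $C$ and $L$. For $j\neq i$, the function $L_i$ is right-continuous and locally of bounded variation in $u_j$. Hence $\partial_jL_i$ exists a.e. and is measurable.

We call $L$ *piecewise additive* if countably many Borel subsets of $D$ cover almost all of $D$, and on each of them $L(u)=\sum_kf_k(u_k)$ for some real functions $f_k$, which may depend on the subset.

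For $i\ne j$, let $N_{ij}$ be a Borel null set carrying the singular part of the law of $(U_i,U_j)$. Let $C_B$ be the d.f. of $U_B=(U_k)_{k\in B}$.

**Theorem 1.** *For a copula $C$ and a regular generator $\psi$, the following are equivalent.*

*(a) $\partial_jL_i=0$ a.e. on $D$, for all $i\ne j$.*

*(b) $C=\psi(L_\mu)$ for a pairwise singular exponent measure $\mu$.*

*Both hold if $L$ is piecewise additive. When they hold, $C>0$ on $(0,1]^d$, and for every nonempty $B\subseteq[d]$ and Borel set $S\subseteq(0,1)^B$,*
$$\mu(z_B\in S)=E\big[\theta(C_B(U_B));\ U_B\in S,\ (U_j,U_k)\in N_{jk}\text{ for all distinct }j,k\in B\big]. \tag{3}$$

For $\psi(t)=e^{-t}$, condition (a) reads $C\,\partial_jC_i=C_iC_j$ a.e. The copula of a continuous d.f. $F$ is obtained by composing $F$ with its marginal quantile functions, and this preserves piecewise factorization. Theorem 1 therefore gives:

> *If $\mathbb R^d$ is covered by countably many Borel sets, on each of which a continuous d.f. $F$ is a product of univariate functions, then $F$ is max-infinitely divisible. That is, $F^s$ is a d.f. for every $s>0$.*

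### Admissible generators

Let $Y$ be the Poisson maximum above. Almost surely $Y\in(0,1)^d$ and each $Y_i$ is attained by exactly one shock. Let $R\le d$ be the number of distinct shocks that attain some $Y_i$.

**Theorem 2.** *Let $\mu$ be an exponent measure and $\psi$ a generator.*

*(i) If $R\le r$ almost surely and $\psi$ is $r$-monotone, then $\psi(L_\mu)$ is a continuous d.f.*

*(ii) Suppose that $\psi\in C^d(0,\infty)$, $\psi'<0$, $\mu$ is pairwise singular, and $\mu(z_i>t)=\varphi(t)$ for all $i,t$. Then $\psi(L_\mu)$ is a copula if and only if*
$$(-1)^R\psi^{(R)}(L_\mu(Y))\ge0\quad\text{almost surely.} \tag{4}$$

Theorems 1 and 2 thus classify all copulas satisfying (a), both for smooth $\psi$ with $\psi'<0$ and for regular $d$-monotone $\psi$. In the second case, $\mu\mapsto\psi(L_\mu)$ is a bijection from the pairwise singular exponent measures with $\mu(z_i>t)=\varphi(t)$ onto these copulas.

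### Finitely many shocks

Let $\Gamma$ be a finite set of increasing homeomorphisms of $[0,1]$ containing the identity. The *walls* are the sets $\{u_i=\gamma(u_j)\}$ with $i<j$ and $\gamma\in\Gamma$.

**Theorem 3.** *Let $\psi$ be regular. Let $L:(0,1]^d\to[0,\infty)$ be a sum of univariate functions in a neighbourhood of each point of $(0,1)^d$ off the walls. If $\psi(L)$ is a continuous d.f. on $[0,1]^d$, then*
$$L(u)=\sum_{n=1}^Nh_n\Big(\min_{j\in E_n}\gamma_{nj}(u_j)\Big). \tag{5}$$
*Here $\emptyset\ne E_n\subseteq[d]$ and $\gamma_{nj}\in\Gamma$, the $h_n$ are continuous and nonincreasing on $(0,1]$ with $h_n(1)=0$, and $\sum_{n:\,j\in E_n}h_n(0+)=\infty$ for each $j$. The converse holds if $\psi$ is $d$-monotone.*

For $\psi(t)=e^{-t}$, formula (5) describes the model $X_j=\max_{n:\,j\in E_n}\gamma_{nj}^{-1}(Z_n)$ with independent $Z_n\sim e^{-h_n}$. On the time scale $t=-\log u$, a shock may reach different components with different deterministic delays. The case $\Gamma=\{\mathrm{id}\}$ is the model of [2].

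**Corollary 4.** *Let $\psi$ be a generator, $f_1=\varphi$, and $f_2,\dots,f_d:(0,1]\to[0,\infty)$ with $f_k(1)=0$. Put*
$$C(u)=\psi\Big(\sum_{k=1}^df_k(u_{(k)})\Big),\qquad h_m=\sum_{i=0}^{m-1}(-1)^i\binom{m-1}{i}f_{d-m+1+i}.$$

*(i) If $\psi$ is regular and $d$-monotone, then $C$ is a copula if and only if $h_1,\dots,h_d$ are continuous and nonincreasing.*

*(ii) Let $\psi$ be arbitrary and $2\le r\le d$. Suppose that $f_1,\dots,f_r$ are strictly decreasing and $f_k=0$ for $k>r$. Then $C$ is a copula if and only if $\psi$ is $r$-monotone and $h_1,\dots,h_d$ are continuous and nonincreasing.*

Part (i) with $\psi(t)=e^{-t}$ is the criterion of [1], with $H_m=e^{-h_m}$. Positivity of the $g_k$ in (1) follows from Theorem 1.

### Piecewise linear Archimax models

For a nonzero nonnegative matrix $A=(a_{ni})$, let $r(A)$ be the largest $r$ for which there are rows $n_1,\dots,n_r$, columns $i_1,\dots,i_r$ and numbers $c_1,\dots,c_r>0$ such that
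$$a_{n_ki_k}>0,\qquad c_ka_{n_ki_k}>c_la_{n_li_k}\quad\text{for all }l\ne k. \tag{6}$$
This is the largest size of a strongly regular submatrix in max-algebra [9], also called the *tropical rank*. We use only definition (6).

**Theorem 5.** *Let $\ell:[0,\infty)^d\to[0,\infty)$ be continuous, with $\ell(e_i)=1$ for each unit vector $e_i$, and suppose that at each point $\ell$ agrees with one of finitely many linear forms. Let $f:[0,\infty)\to[0,1]$ be continuous and nonincreasing, with $f(0)=1$ and $f(\infty)=0$. Then $f\circ\ell$ is the survival function of a random vector in $(0,\infty)^d$ if and only if*
$$\ell(x)=\sum_n\max_i a_{ni}x_i \tag{7}$$
*for a finite nonnegative matrix $A$, and $f$ is $r(A)$-monotone.*

For example, take $d=3$ and $\ell(x)=\frac12\sum_{i<j}\max(x_i,x_j)$. The matrix has ordinary rank $3$ but $r(A)=2$. So $f\circ\ell$ is a survival function exactly when $f$ is convex.

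## 3. Proof of Theorem 1

The function $-L_i$ is a conditional d.f. multiplied by a positive weight. Differentiating the weight produces only absolutely continuous terms, and (a) forces the absolutely continuous part to vanish. The singular part that remains is nonnegative. The next lemma lets us repeat this argument one coordinate at a time.

**Lemma 6.** *Let $\kappa$ be a finite measure on a space $\Omega$ and let $\zeta:\Omega\to\mathbb R$ be measurable. Let $N\subset\mathbb R$ be a Borel null set off which the image of $\kappa$ under $\zeta$ is absolutely continuous. Let $W(\omega,s)$, for $s$ in an interval $I$, be bounded, jointly measurable, and absolutely continuous in $s$, with total variation bounded uniformly in $\omega$. Put*
$$G(s)=\int W(\omega,s)\,\mathbf 1\{\zeta\le s\}\,d\kappa.$$
*If $G'=0$ a.e. on $I$, then for $a<b$ in $I$,*
$$G(b)-G(a)=\int W(\omega,\zeta)\,\mathbf 1\{\zeta\in(a,b]\cap N\}\,d\kappa.$$

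*Proof.* By the fundamental theorem of calculus and Fubini's theorem,
$$G(b)-G(a)=\int_a^b\!\!\int\partial_sW(\omega,s)\mathbf 1\{\zeta\le s\}\,d\kappa\,ds+\int W(\omega,\zeta)\mathbf 1\{a<\zeta\le b\}\,d\kappa.$$
Thus $dG$ is a sum of two finite signed measures. The first is absolutely continuous, and so is the restriction of the second to the complement of $N$. The singular part of $dG$ is therefore the restriction of the second measure to $N$. The absolutely continuous part of $dG$ has density $G'=0$. ∎

### (a) implies (b)

**Step 1: increments of $L_i$.** Fix $i$ and a nondegenerate box $\prod_k[\alpha_k,\beta_k]\subset D$. Let $J=[d]\setminus\{i\}$, and let $\kappa_t$ be the law of $U_J$ given $U_i=t$. For $t\in[\alpha_i,\beta_i]$ and $y\in\prod_{k\in J}(\alpha_k,\beta_k)$ put
$$w(y)=\theta(C(t,y)),\qquad h(y)=-L_i(t,y)=w(y)\,\kappa_t([0,y]).$$
Also put $N_k=\{s:(t,s)\in N_{ik}\}$.

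By Fubini's theorem and uniqueness of disintegration, for a.e. $t$ the following hold for every $k\in J$:

- $N_k$ is null;
- the $k$th margin of $\kappa_t$ is absolutely continuous off $N_k$;
- $\partial_kh=0$ a.e.

Fix such a $t$. The copula is monotone and Lipschitz in each variable, and $\theta$ is absolutely continuous on $[C(\alpha),C(\beta)]\subset(0,1)$. So $w$ is bounded, continuous, and absolutely continuous in each variable. Its variation along any coordinate line is at most that of $\theta$ on this interval.

We claim that for every $A\subseteq J$, and all parameters $a_k<b_k$ and $y_k$ in $(\alpha_k,\beta_k)$,
$$\Delta_Ah=\int w(z_A,y_{J\setminus A})\prod_{k\in A}\mathbf 1\{z_k\in(a_k,b_k]\cap N_k\}\prod_{k\in J\setminus A}\mathbf 1\{z_k\le y_k\}\ \kappa_t(dz). \tag{8}$$
For $A=\emptyset$ this is the definition of $h$.

Assume (8) for $A$, take $j\in J\setminus A$, and regard $\Delta_Ah$ as a function $G$ of $y_j$. It is a signed sum of $2^{|A|}$ sections of $h$. Hence $G'=0$ a.e. for almost every choice of the other parameters. By (8), $G$ has the form in Lemma 6, with $\zeta=z_j$, $N=N_j$, and $\kappa$ equal to $\kappa_t$ restricted by the indicators not involving $z_j$. The lemma gives (8) for $A\cup\{j\}$, for almost all parameters.

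Both sides of (8) are continuous when the parameters converge from above, by dominated convergence. Every parameter vector is a limit from above of vectors in a given set of full measure. So (8) holds for $A\cup\{j\}$ and all parameters, which proves the claim.

**Step 2: increments of $L$.** Put $B=A\cup\{i\}$ and integrate (8) over $t\in(a_i,b_i]$. This gives
$$-\Delta_BL=E\big[\theta(C(U_B,y_{B^c}));\ a_B<U_B\le b_B,\ U_{B^c}\le y_{B^c},\ (U_i,U_k)\in N_{ik}\ \forall k\in B\setminus\{i\}\big]\ge0. \tag{9}$$
The set $D$ is open and upward closed in $(0,1)^d$. So (9) holds for every nonempty $B$ whenever the evaluation points lie in $D$. By continuity, $-\Delta_BL\ge0$ on all of $\{u\in(0,1]^d:C(u)>0\}$.

**Step 3: positivity.** Suppose $C(u)>0$. The inequalities with $|B|=2$ give
$$L(u_1,\dots,u_k,1,\dots,1)-L(u_1,\dots,u_{k-1},1,\dots,1)\le L(1,\dots,1,u_k,1,\dots,1)=\varphi(u_k).$$
Summing over $k$ gives $C(u)\ge\psi(\sum_k\varphi(u_k))$.

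Now let $u\in(0,1]^d$ be arbitrary. On the segment from $(1,\dots,1)$ to $u$, the continuous function $C$ starts at $1$ and takes no value in $(0,\psi(\sum_k\varphi(u_k)))$. Hence $C(u)>0$.

**Step 4: the exponent measure.** For $0<\varepsilon<1$, define $K(u)=L(\varepsilon,\dots,\varepsilon)-L(u)$ on $[\varepsilon,1]^d$, and $K=0$ elsewhere in $[0,1]^d$. Every rectangle increment of $K$ is zero, a value of $K$, or of the form $-\Delta_BL$. All of these are nonnegative, and $K$ is right-continuous. So $K$ is the d.f. of a finite measure $\mu_\varepsilon$, and $\mu_\varepsilon(z\not\le u)=L(u)$ on $[\varepsilon,1]^d$.

For $s>0$, the function $e^{-sL}$ therefore agrees on $[\varepsilon,1]^d$ with the d.f. of the maximum of a Poisson process of intensity $s\mu_\varepsilon$. Since $\varepsilon$ is arbitrary and $L(u)\ge\max_k\varphi(u_k)$, it follows that $e^{-sL}$ is a continuous d.f. for every $s>0$.

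We now use the Balkema–Resnick theorem [10; 11, Proposition 5.8]. If $F$ is a d.f. on $[0,1]^d$ that is positive on $(0,1]^d$ and all of whose positive powers are d.f.s, then $-\log F(u)=\mu(z\not\le u)$ for a measure $\mu$ on $[0,1]^d\setminus\{0\}$. Hence $L=L_\mu$. Since $\mu(z_i>t)=\varphi(t)$, this $\mu$ is an exponent measure in our sense.

**Step 5: identification of $\mu$.** Compare (2) with (9) and let $y_k\uparrow1$ for $k\notin B$. For boxes $S$, and hence for all Borel sets $S\subseteq(0,1)^B$,
$$\mu(z_B\in S)=E\big[\theta(C_B(U_B));\ U_B\in S,\ (U_i,U_k)\in N_{ik}\ \forall k\in B\setminus\{i\}\big].$$
For $|B|=2$ this shows that $\mu$ is pairwise singular, with $M_{jk}=N_{jk}\cap(0,1)^2$. The left side is therefore unchanged if we intersect $S$ with the set where $(z_j,z_k)\in N_{jk}$ for all distinct $j,k\in B$. This gives (3).

### (b) implies (a)

Uniform margins give $\mu(z_i>t)=\varphi(t)$. Disintegrate $\mu$ on $\{z_i>0\}$ as $\theta(t)\,dt\,\lambda_t(dz_J)$, with probability measures $\lambda_t$. By (2), for each $y\in(0,1)^J$,
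$$-L_i(t,y)=\theta(t)\lambda_t([0,y])\quad\text{for a.e. }t.$$
Using rational $y$ and right-continuity, for a.e. $t$ this holds for all $y$ simultaneously.

By pairwise singularity, for a.e. $t$ the $j$th margin of $\lambda_t$ is carried by a null set. Then $y_j\mapsto\lambda_t([0,y])$ is the d.f. of a singular measure, so its derivative vanishes a.e.

### Piecewise additivity implies (a)

We use the following fact twice. If an a.e. differentiable function of one variable is constant on a set, then its derivative vanishes a.e. on that set. This holds because the set has only countably many isolated points.

Fix $i\ne j$ and a piece $S$ on which $L$ is additive. Freeze the other coordinates and write $(x,y)=(u_i,u_j)$. For fixed $y,y'$, the function $x\mapsto L(x,y)-L(x,y')$ is constant on $\{x:(x,y),(x,y')\in S\}$. Hence $L_i(x,y)=L_i(x,y')$ for a.e. $x$ in this set.

By Fubini's theorem in $(x,y,y')$, for a.e. $x$ the function $L_i(x,\cdot)$ is a.e. constant on $\{y:(x,y)\in S\}$. Its derivative therefore vanishes a.e. on that section. So $\partial_jL_i=0$ a.e. on $S$. There are countably many pieces, so (a) follows. ∎

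## 4. Proof of Theorem 2

Write $L=L_\mu$. This function is continuous and $L(u)\ge\mu(z_i>u_i)$. So $\psi(L)$ is continuous on $[0,1]^d$, vanishes when a coordinate is $0$, and equals $1$ at $(1,\dots,1)$. It is a d.f. if and only if its increment $\Delta_Q\psi(L)$ is nonnegative for every box $Q=(a,b]$ with closure in $(0,1)^d$.

We first prove that, for such $Q$ and any $f$ of class $C^d$ on an interval containing $[L(b),L(a)]$,
$$\Delta_Qf(L)=E\big[(-1)^Rf^{(R)}(L(Y))\,e^{L(Y)};\ Y\in Q\big]. \tag{10}$$
The decomposition according to the shocks that attain the maximum follows Wang and Stoev [12] and Dombry and Éyi-Minko [13].

Let $I_k$ be the set of tuples $(z^1,\dots,z^k)$ whose maximum lies in $(0,1)^d$ and in which each member strictly exceeds all the others in some coordinate. Let $\nu_k$ be the image of $\mu^{\otimes k}|_{I_k}/k!$ under the maximum map.

Consider a Poisson process of intensity $s\mu$, and count the ordered $k$-tuples of its points that lie in $I_k$ and whose maximum dominates all remaining points. Almost surely this count is $k!\,\mathbf 1\{R=k\}$. The multivariate Mecke formula [14, Chapter 4] states that an expected sum over $k$-tuples of distinct points is obtained by integrating against $(s\mu)^{\otimes k}$, with the remaining points replaced by an independent copy of the process. It gives
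$$P_s(Y\in dy,\ R=k)=s^ke^{-sL(y)}\,\nu_k(dy). \tag{11}$$
Under $P_s$ the d.f. of $Y$ is $e^{-sL}$. Therefore
$$\Delta_Qf(L)=\sum_{k=1}^d\int_Q(-1)^kf^{(k)}(L)\,d\nu_k$$
holds for $f(t)=e^{-st}$.

Each $\nu_k(Q)$ is finite by (11). The span of the functions $e^{-nt}$, $n\ge1$, is dense in $C^d$ of a compact interval: write $f(t)=e^{-t}g(e^{-t})$ and approximate $g$ by polynomials in the $C^d$ norm. So the identity holds for every $f$ of class $C^d$. Applying (11) with $s=1$ turns it into (10).

**Part (i).** Let $\eta_\varepsilon$ be a smooth probability density with compact support in $(0,\varepsilon)$. The function $f(t)=\int\psi(t+s)\eta_\varepsilon(s)\,ds$ is smooth on $[0,\infty)$ and $r$-monotone. By (10), $\Delta_Qf(L)\ge0$. Now let $\varepsilon\downarrow0$.

**Part (ii).** The margins of $\mu$ are absolutely continuous on $(0,1)$, and the sets $M_{ij}$ are null. So $\mu^{\otimes k}$-almost every tuple has the following property: whenever $i\ne j$ and $z_i^l,z_j^{l'}>0$,
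$$(z_i^l,z_j^{l'})\in M_{ij}\iff l=l'.$$
Let $y$ be the maximum of such a tuple in $I_k$. Then $(y_i,y_j)\in M_{ij}$ exactly when the same member attains $y_i$ and $y_j$. Consequently
$$k=\rho(y):=\#\{j\in[d]:(y_i,y_j)\notin M_{ij}\text{ for all }i<j\}.$$
By (11), $R=\rho(Y)$ almost surely.

With $f=\psi$, the integrand in (10) is thus a function of $Y$ alone, locally bounded on $(0,1)^d$. Its integrals over all boxes $Q$ are nonnegative if and only if it is almost surely nonnegative, which is (4). The margins of $\psi(L)$ are uniform by assumption. ∎

## 5. Proofs of Theorem 3 and Corollary 4

### Proof of Theorem 3

Suppose $F=\psi(L)$ is a continuous d.f., with margins $F_i$. The quantile functions $q_i(v)=\min\{t\in[0,1]:F_i(t)\ge v\}$ are strictly increasing, vanish at $0$, and map $(0,1)$ into itself. The copula of $F$ is $C=F\circ q$, where $q$ acts coordinatewise.

The preimage under $q$ of a wall $\{u_i=\gamma(u_j)\}$ meets each line in direction $i$ at most once, so it is null. The complement of the walls is a countable union of open boxes on which $L$ is additive. Hence $\varphi\circ C$ is piecewise additive, and Theorem 1 gives $\varphi\circ C=L_{\tilde\mu}$.

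Let $\mu$ be the image of $\tilde\mu$ under $q$. Since $q_i(v)\le t$ is equivalent to $v\le F_i(t)$, we have $L=L_\mu$. Also $\mu(z_i>t)=\varphi(F_i(t))$, so $\mu$ is an exponent measure.

Fix $i<j$. Choose $y_k\in(0,1)$ for $k\ne i,j$, avoiding the walls that involve only these coordinates. Consider the measure
$$\mu\big((z_i,z_j)\in\cdot\,,\ z_k\le y_k\text{ for }k\ne i,j\big)$$
on $(0,1)^2$. By (2), it vanishes near every point outside the curves $u_i=\gamma(u_j)$ and finitely many axis-parallel lines. The lines have no mass, because the margins of $\mu$ have no atoms in $(0,1]$. Letting $y_k\uparrow1$, we find that $\mu$-almost every $z$ with $z_i,z_j>0$ satisfies $z_i=\gamma(z_j)$ for some $\gamma\in\Gamma$.

We can therefore split $\mu$ into finitely many measures $\mu_n$ with the following properties. Under $\mu_n$, the set of positive coordinates is a fixed set $E_n$. Moreover $z_{i_n}=\gamma_{nj}(z_j)$ for all $j\in E_n$, where $i_n=\min E_n$ and the $\gamma_{nj}\in\Gamma$ are fixed. For such $z$, the condition $z\not\le u$ means $z_{i_n}>\min_{j\in E_n}\gamma_{nj}(u_j)$. This proves (5) with $h_n(t)=\mu_n(z_{i_n}>t)$. The stated properties of the $h_n$ follow from those of $\mu$.

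Conversely, given (5), place the measure $-dh_n(t)$ on the curve with $z_j=\gamma_{nj}^{-1}(t)$ for $j\in E_n$ and $z_j=0$ otherwise. The sum over $n$ is an exponent measure $\mu$ with $L_\mu=L$. Apply Theorem 2(i) with $r=d$. ∎

### Proof of Corollary 4

Binomial inversion gives $f_k=\sum_m\binom{d-k}{m-1}h_m$. Counting subsets by their lowest-ranked element yields
$$L(u):=\sum_kf_k(u_{(k)})=\sum_{\emptyset\ne E\subseteq[d]}h_{|E|}\Big(\min_{j\in E}u_j\Big). \tag{12}$$

A representation $L(u)=\sum_Eh_E(\min_{j\in E}u_j)$ with $h_E(1)=0$ is unique. Indeed, let $u^B$ equal $1$ on $B$ and $t$ elsewhere. Then $\sum_{E\subseteq B}h_E(t)=L(t,\dots,t)-L(u^B)$, and Möbius inversion recovers the $h_E$.

Theorem 3 with $\Gamma=\{\mathrm{id}\}$ now proves (i). It also shows that the condition on the $h_m$ is necessary for every regular $\psi$.

*Sufficiency in (ii).* We have $h_m=0$ for $m\le d-r$. So in the exponent measure associated with (12), each shock hits at least $d-r+1$ components, all at a common level. The highest shock attains the maximum in every component it hits. Hence $R\le r$, and Theorem 2(i) applies.

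*Necessity in (ii).* The sums $f_1(t)+\dots+f_k(t)=\varphi(C(t,\dots,t,1,\dots,1))$ are continuous, so each $f_k$ is continuous.

Given $t_0>0$, the intermediate value theorem provides $0<u_1<\dots<u_r<1$ with $\sum_kf_k(u_k)=t_0$. Under the $r$-dimensional margin of $C$, a small box $(a,b]$ near this point has mass
$$\nabla_{s_1}\cdots\nabla_{s_r}\psi(t),\qquad t=\sum_{k\le r}f_k(b_k),\quad s_k=f_k(a_k)-f_k(b_k).$$
The functions $f_1,\dots,f_r$ are homeomorphisms onto their images, so all $t$ near $t_0$ and all small $s_k>0$ occur. Thus $(-1)^r\psi^{(r)}\ge0$ as a distribution near every $t_0$, and $\psi$ is $r$-monotone.

If $r\ge3$, then $-\psi'$ is positive and convex, hence locally Lipschitz. So $\psi$ is regular, and the condition on the $h_m$ follows as above.

If $r=2$, the only possibly nonzero $h_m$ are $h_{d-1}=f_2$ and $h_d=f_1-(d-1)f_2$. It remains to show that $h_d$ is nonincreasing. Put $\delta=f_1+f_2$. The function $f_1=\varphi$ is convex and $\delta(t)=\varphi(C(t,\dots,t))$, so both are locally Lipschitz on $(0,1)$. Since $\psi$ is convex and $\delta$ is injective, $\psi'(\delta(v))$ exists and is negative for all but countably many $v$. The mass of $(u,v]^d$ is
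$$\psi(\delta(v))-d\,\psi(f_1(u)+f_2(v))+(d-1)\psi(\delta(u))\ge0.$$
Dividing by $v-u$ and letting $u\uparrow v$ gives $\psi'(\delta(v))\,h_d'(v)\ge0$ for a.e. $v$. Hence $h_d$ is nonincreasing. ∎

## 6. Proof of Theorem 5

The map $t\mapsto\ell(tx)/t$ is continuous and takes finitely many values, so $\ell$ is homogeneous.

**Smoothing.** Let $V=e^{\varepsilon G}$ with $G$ standard normal, and put $\psi_\varepsilon(t)=Ef(tV)$. This is the survival function of a variable whose logarithm has a smooth positive density. So $\psi_\varepsilon$ is a generator, smooth on $(0,\infty)$, with $\psi_\varepsilon'<0$. Also $\psi_\varepsilon\to f$ pointwise as $\varepsilon\downarrow0$. Hence $f$ is $r$-monotone if and only if every $\psi_\varepsilon$ is.

If $X$ has survival function $f\circ\ell$ and is independent of $V$, then $X/V$ has survival function $\psi_\varepsilon\circ\ell$. Conversely, suppose every $\psi_\varepsilon\circ\ell$ is a survival function. Their margins converge to the continuous law with survival function $f$. A subsequential weak limit therefore exists and has survival function $f\circ\ell$.

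So $f\circ\ell$ is a survival function if and only if
$$C_\varepsilon(u)=\psi_\varepsilon\big(\ell(\varphi_\varepsilon(u_1),\dots,\varphi_\varepsilon(u_d))\big)$$
is a copula for every $\varepsilon>0$.

**Necessity of (7).** Suppose $C_\varepsilon$ is a copula for some $\varepsilon$. The function $\varphi_\varepsilon\circ C_\varepsilon$ is piecewise additive, so Theorem 1 gives an exponent measure. Its image $m$ under $\varphi_\varepsilon$, with $\varphi_\varepsilon(0)=\infty$, is a measure on $(0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$ satisfying
$$\ell(x)=m\{\xi:\xi_i<x_i\text{ for some }i\}.$$
By uniqueness of exponent measures and homogeneity of $\ell$, we have $m(cS)=c\,m(S)$ for all $c>0$ and Borel sets $S$.

The function $m(\xi_i<s,\ \xi_j<t)=s+t-\ell(se_i+te_j)$ is locally linear off finitely many rays. So, on the set where $\xi_i$ and $\xi_j$ are finite, the ratio $\xi_i/\xi_j$ takes only finitely many values $m$-almost everywhere. Thus $m$ is carried by finitely many rays $\{(t/a_{ni})_{i\in[d]}:t>0\}$, where $t/0=\infty$.

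By homogeneity, the restriction of $m$ to each ray is a finite multiple of $dt$. Absorbing these multiples into the rows of $A$ gives (7).

**The condition on $f$.** Assume (7) and discard zero rows. The columns of $A$ sum to $1$. Let $\mu$ be the sum over $n$ of the images of Lebesgue measure on $(0,\infty)$ under
$$t\mapsto\big(\psi_\varepsilon(t/a_{ni})\big)_{i\in[d]}.$$
Then $\mu$ is a pairwise singular exponent measure, $\mu(z_i>t)=\varphi_\varepsilon(t)$, and $C_\varepsilon=\psi_\varepsilon(L_\mu)$.

On the $n$th curve, only the first Poisson point $T_n$ can contribute to the maximum. The $T_n$ are independent standard exponentials, and
$$\varphi_\varepsilon(Y_i)=\min_nT_n/a_{ni}.$$
So $R$ is the number of rows attaining one of these minima. Almost surely those rows satisfy (6) with $c_k=1/T_{n_k}$. Hence $R\le r:=r(A)$. By Theorem 2(i), $r$-monotonicity of $f$ makes every $C_\varepsilon$ a copula.

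For the converse, take rows, columns and constants as in (6). Set $T_{n_k}=1/c_k$ and make the other $T_n$ large. Then row $n_k$ is the strict minimizer in column $i_k$ for each $k\le r$. These strict inequalities define a nonempty open cone of vectors $T$, on which $R=r$ almost surely.

Now $L_\mu(Y)=\ell\big((\min_nT_n/a_{ni})_i\big)$ is a positive, continuous, homogeneous function of $T$. Therefore
$$P\big(R=r,\ L_\mu(Y)\in I\big)>0$$
for every nonempty open interval $I\subset(0,\infty)$. If $C_\varepsilon$ is a copula, then (4) and continuity give $(-1)^r\psi_\varepsilon^{(r)}\ge0$ on $(0,\infty)$. If this holds for every $\varepsilon$, then $f$ is $r$-monotone. ∎

## 7. Sharpness

**Finitely many comonotone shocks do not suffice in Theorem 1, even with two pieces.** Put the measure $dt$ on the curve $(t,1-t)$, $0<t<1$, and the measure $(1/t-1)\,dt$ on each coordinate axis. The resulting Poisson shock model has the copula
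$$C(u,v)=uv\,\exp\big(\max(1-u-v,0)\big).$$
It is exchangeable and factorizes on each side of the antidiagonal. Its exponent measure charges the antidiagonal, whereas the exponent measure of any model (5) does not. So this copula lies outside the classes of [1] and [2], and outside that of Theorem 3.

**Absolute continuity of $\theta$ cannot be weakened to continuity.** Let $C(u,v)=\max(\frac12,u+v-1)$ on $[\frac12,1]^2$, and $C(u,v)=\min(u,v)$ elsewhere. This is the copula of $(U,V)$, where $U$ is uniform, $V=U$ if $U\le\frac12$, and $V=\frac32-U$ otherwise.

Let $\theta(t)=1/t$ on $(0,\frac12]$. On $[\frac12,1]$, let $\theta$ decrease strictly and continuously from $2$ to $1$, with $\theta'=0$ a.e. Put $\varphi(t)=\int_t^1\theta$. Then condition (a) holds. However, on the triangle $u+v>\frac32$ we have $L=\varphi(u+v-1)$ with $\varphi$ strictly convex. So $-\Delta_{\{1,2\}}L<0$ there, and (b) fails by (2).

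**Continuity of the distribution function is needed.** The d.f. $F$ of the uniform law on $\{(0,1),(1,0)\}$ is piecewise constant. But $F^{1/2}$ has increment $1-\sqrt2<0$ over $(0,1]^2$, so $F$ is not max-infinitely divisible.
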